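# Complete hierarchies of local charges in integrable sigma-models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacroix, Magro and Vicedo attached local charges in involution to the regular zeros of the twist function of an $r/s$-system based on a classical Lie algebra. We strengthen their result in three ways. We construct charges for every simple Lie algebra, every automorphism of finite order and zeros of any multiplicity, a non-cyclotomic zero of multiplicity $m$ carrying $m$ towers. We show that the curvature associated with two flows is the gradient of the Poisson bracket of the two charges, which proves in particular the zero curvature equations conjectured in type A. Finally, for a class of theories containing the principal chiral model and the symmetric space $\sigma$-models, we prove that the hierarchy is complete: up to linear terms, it contains every polynomial local charge that commutes with it, whatever the number of derivatives in the density.

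## 1 Introduction

A two-dimensional field theory with a Lax connection has infinitely many conserved charges. Those with polynomial local densities are of particular interest, since their spins constrain the scattering of the quantum theory. One would like to know which of them are in involution, whether their flows fit into a single flat connection, and whether a given list of them is complete.

For the principal chiral model on a classical group, Evans, Hassan, MacKay and Mountain [1] found commuting charges whose spins are the exponents modulo the Coxeter number. Evans and Mountain [2] treated the classical symmetric spaces, and Evans [3] reached the exceptional cases through the Drinfeld–Sokolov hierarchies.

Lacroix, Magro and Vicedo [4] placed the construction in the setting of Maillet brackets [5] with a twist function $\varphi$ and an automorphism $\sigma$ of order $T$. For a Lie algebra $\mathfrak g$ of classical type, they attached one tower of charges to each regular zero of $\varphi$. Combined with [3], this gives a tower at each non-cyclotomic zero for any simple $\mathfrak g$. The construction is now standard in affine Gaudin models [6, 7, 8], and it was recently carried over to doubled four-dimensional Chern–Simons theory in [9], where multiple zeros and maximality are explicitly left aside.

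Several questions have, to our knowledge, remained open. At cyclotomic zeros with $T>2$, the exceptional algebras, the Pfaffian and triality have not been treated. A multiple zero yields only one tower, so that charges are lost when zeros collide. In type A, the zero curvature equations between two flows at the same zero were checked in low degrees in [4] and conjectured in general. It was also suggested there that further commuting charges might involve derivatives of the fields.

This article gives three results on these questions.

1. **Existence.** For any simple $\mathfrak g$ and any $\sigma$, we construct charges in involution at regular zeros of any multiplicity. A non-cyclotomic zero of multiplicity $m$ carries $m$ independent charges for each exponent of the affine algebra $\widehat{\mathfrak g}$ (Theorem 3.2). At a cyclotomic zero we determine exactly when the tower is infinite (Theorem 4.1). When it is not, the tower of [4] is finite as well, and we give an infinite substitute.

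2. **Zero curvature.** The connections attached to two charges at finite zeros commute if and only if the charges are in involution (Theorem 6.1). This proves the conjecture of [4]. Between a finite zero and infinity, where [4] notes that the equation fails, we compute the curvature and find a gauge transformation (Theorem 6.3).

3. **Completeness.** Suppose that the Lax matrix is the sum of its polar parts at non-cyclotomic zeros, or that the model is of symmetric space type. Then every polynomial local functional without linear term which commutes with our charges is a linear combination of them (Theorem 5.1). The functional may contain derivatives, may mix different zeros, and is not assumed invariant under the global symmetry.

We use several existing ideas. Our invariant polynomials are the polynomial twisted periods of Dubrovin [10], classified by Feigin and Silantyev [11]. At a multiple zero we evaluate them over a truncated polynomial ring, as in the algebra-valued hierarchies of Strachan and Zuo [12]. The curvature argument is a variant of the $R$-matrix argument of [13]. The closest precedent for the third result is the completeness theorem of Dubrovin and Zhang for the principal hierarchy of a semisimple Frobenius manifold [14, §3.6.5]. In our setting it corresponds to one Cartan-valued field at one simple zero. We must also control the root components, the coupling between zeros, and the non-semisimple flows at multiple zeros.

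Section 2 sets up the framework. Sections 3 and 4 construct the charges at non-cyclotomic and cyclotomic zeros. Completeness is proved in section 5 and the zero curvature equations in section 6. Section 7 contains examples. Two technical lemmas are proved in the appendices, after a short outlook.

## 2 Framework and general results

### 2.1 Non-ultralocal models with twist function

Let $\mathfrak g$ be any complex simple Lie algebra, with invariant form $(\cdot,\cdot)$ and Casimir $C_{12}$. Let $\sigma$ be an automorphism of order $T$, $\omega$ a primitive $T$-th root of unity, and $\mathfrak g^{(k)}$ the $\omega^k$-eigenspace of $\sigma$. As in [4], the Lax matrix $\mathcal L(\lambda,x)$ and the twist function $\varphi(\lambda)$ are rational in $\lambda$ and satisfy

$$
\begin{aligned}
\{\mathcal L_1(\lambda,x),\mathcal L_2(\mu,y)\}={}&[\mathcal R_{12}(\lambda,\mu),\mathcal L_1(\lambda,x)]\,\delta_{xy}-[\mathcal R_{21}(\mu,\lambda),\mathcal L_2(\mu,y)]\,\delta_{xy}\\
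&-\big(\mathcal R_{12}(\lambda,\mu)+\mathcal R_{21}(\mu,\lambda)\big)\,\delta'_{xy},
\end{aligned}\tag{2.1}
$$

$$
\mathcal R_{12}(\lambda,\mu)=\frac{\mathcal R^0_{12}(\lambda,\mu)}{\varphi(\mu)},\qquad \mathcal R^0_{12}(\lambda,\mu)=\frac1T\sum_{k=0}^{T-1}\frac{\sigma_1^kC_{12}}{\mu-\omega^{-k}\lambda},\tag{2.2}
$$

$$
\mathcal L(\omega\lambda,x)=\sigma\mathcal L(\lambda,x),\qquad \varphi(\omega\lambda)=\omega^{-1}\varphi(\lambda).\tag{2.3}
$$

Put $\Gamma=\varphi\mathcal L$. A zero of $\varphi$ is *regular* if $\Gamma$ is holomorphic there. Let $Z$ be the set of all finite regular zeros, which is a union of $\mathbb Z_T$-orbits, and let $m_\zeta$ be the multiplicity of $\zeta\in Z$. We call $\zeta$ *cyclotomic* if $T>1$ and $\zeta=0$.

All fields are complexified. A *local functional* is the integral of a polynomial without constant term in the fields and their $x$-derivatives, taken modulo total derivatives. It is zero if and only if its variational derivatives vanish, or equivalently if it vanishes on all compactly supported fields. In statements of independence and completeness, the coefficients of the polar parts of $\mathcal L$ are treated as independent fields, subject only to (2.3).

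### 2.2 Invariant functionals and their flows

Let $\mathfrak G$ be the Lie algebra of families of $\mathfrak g$-valued Laurent series at the points of $Z$ which satisfy $X(\omega\lambda)=\sigma X(\lambda)$. Let $\mathfrak G_+$ be the subalgebra of regular series, and $\mathfrak L$ the subspace of those $X$ for which $\varphi X$ is regular. The expansions of the Lax matrix lie in $\mathfrak L$, and $[\mathfrak G_+,\mathfrak L]\subset\mathfrak L$. Consider the invariant form

$$
\langle X,Y\rangle=\sum_{\zeta\in Z}\operatorname{res}_{\zeta}\,(X,Y)\,\varphi\,d\lambda .\tag{2.4}
$$

We have

$$
\mathfrak G_+^\perp=\mathfrak L,\qquad \mathfrak L^\perp=\mathfrak G_+ .\tag{2.5}
$$

This is clear without the equivariance condition, and follows in general by averaging over $\mathbb Z_T$. Hence (2.4) is non-degenerate on the finite-dimensional space $V=\mathfrak L/\mathfrak G_+$.

For $X\in\mathfrak G$, let $X_-$ be the sum of its polar parts, a rational function vanishing at infinity. We use these functions as representatives of the elements of $V$. A local functional $F$ of $\mathcal L_-$ then has a unique $V$-valued gradient $X_F$, defined by

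$$
\delta F=\int dx\,\langle X_F,\delta\mathcal L\rangle .\tag{2.6}
$$

We call $F$ *invariant* if $[\mathcal L,X_F]\in\mathfrak L$ for every $\mathfrak L$-valued field $\mathcal L$. By (2.5), this says that $F$ is unchanged by $\delta\mathcal L=[\mathcal L,\varepsilon]$ for every $\mathfrak G_+$-valued field $\varepsilon$. We write $D_F=\{\cdot,F\}$ and $\nabla_x=\partial_x+[\mathcal L,\cdot]$.

**Lemma 2.1.** *If $F$ and $G$ are invariant, then*

$$
D_F\mathcal L=\nabla_xX_F,\tag{2.7}
$$

$$
\{G,F\}=B(G,F):=\int dx\,\langle X_G,\nabla_xX_F\rangle .\tag{2.8}
$$

*If $F$ and $G$ depend on the polar parts at different orbits, then $B(G,F)=0$.*

*Proof.* For generic $\lambda$, pairing in the second tensor factor gives

$$
\langle\mathcal R_{12}(\lambda,\cdot),X_2\rangle=-X_-(\lambda)\quad(X\in\mathfrak G),\qquad \langle\mathcal R_{21}(\cdot,\lambda),X_2\rangle=0\quad(X\in\mathfrak L).\tag{2.9}
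$$

The first identity follows from $\sum_\zeta\operatorname{res}_{\mu=\zeta}X(\mu)\,d\mu/(\mu-\lambda)=-X_-(\lambda)$ and equivariance. The second holds because $\mathcal R_{21}(\mu,\lambda)$ is regular for $\mu\in Z$.

Now pair (2.1) with $X_F(\mu,y)$ and integrate over $y$. The first term gives $[\mathcal L,X_F]$. The second gives $-\langle\mathcal R_{21},[\mathcal L,X_F]_2\rangle$, which vanishes by invariance. The last gives $\partial_xX_F$. This proves (2.7), and (2.8) follows from (2.6).

If $F$ and $G$ depend on different orbits, one of $X_F$, $X_G$ is regular at each point of $Z$. Where $X_G$ is regular, the residue in (2.8) vanishes because $\nabla_xX_F\in\mathfrak L$. Where $X_F$ is regular, the same argument applies after integrating by parts. ∎

We say that $F$ and $G$ are *in involution* if $B(G,F)$ vanishes for every $\mathfrak L$-valued field.

### 2.3 The point at infinity

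Infinity is a regular zero if $\varphi\,d\lambda$ vanishes there and $\mathcal C=\lim_{\lambda\to\infty}\lambda\Gamma$ exists. In coset models $\mathcal C$ is the gauge constraint. We write $\approx$ for *weak* equalities, which hold when $\mathcal C=0$.

We use two facts from [4, §2.2]. First, $\widetilde{\mathcal L}=\mathcal L-\mathcal C/(\lambda\varphi)$, as a function of $1/\lambda$, satisfies (2.1)–(2.3) with the automorphism $\sigma^{-1}$, the same one-form $\varphi\,d\lambda$, and a regular zero at $1/\lambda=0$. Every result on the origin therefore has a counterpart at infinity. Second, with $C^{(0)}_{12}=\frac1T\sum_k\sigma_1^kC_{12}$,

$$
\{\mathcal L_1(\lambda,x),\mathcal C_2(y)\}=[C^{(0)}_{12},\mathcal L_1(\lambda,x)]\,\delta_{xy}-C^{(0)}_{12}\,\delta'_{xy}.
$$

Let $G$ be an invariant functional at infinity. Its gradient $X_G$ is a polynomial in $\lambda$ without constant term.

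**Lemma 2.2.** *Let $F$ be an invariant functional at the finite zeros, and let $\Theta$ be the coefficient of $\lambda^0$ in the expansion of $[X_F,X_G]$ at infinity. Then*

$$
D_F\mathcal C=0,\qquad D_G\mathcal L\approx\nabla_xX_G,\qquad \{G,F\}=-\int dx\,(\mathcal C,\Theta)\approx0 .\tag{2.10}
$$

*Proof.* The first equation follows from (2.7), since $X_F$ vanishes at infinity.

The bracket of $\mathcal L$ with $\widetilde{\mathcal L}$ is (2.1) with $\mathcal R^0_{12}(\lambda,\mu)$ replaced by $\mathcal R^0_{12}(\lambda,\mu)-C^{(0)}_{12}/\mu$. The residue at $\mu=\infty$ of this kernel against $X_G(\mu)$ is $-X_G(\lambda)$. The second equation then follows as (2.7) did, using $\mathcal L\approx\widetilde{\mathcal L}$.

For the third, pair $X_G$ at infinity with

$$
D_F\widetilde{\mathcal L}=\partial_xX_F+[\widetilde{\mathcal L},X_F]+[\mathcal C,X_F]/(\lambda\varphi).
$$

The first two terms do not contribute, because $X_F$ is regular at infinity and $G$ is invariant. The last gives $\operatorname{res}_\infty(\mathcal C,[X_F,X_G])\,d\lambda/\lambda=-(\mathcal C,\Theta)$. ∎

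### 2.4 Compatible invariant polynomials

Let $(\mathfrak k,\mathfrak p)$ be either $(\mathfrak g,\mathfrak g)$ or, when $T=2$, the pair $(\mathfrak g^{(0)},\mathfrak g^{(1)})$. Let $\mathfrak a\subset\mathfrak p$ be a Cartan subspace and $W$ the Weyl group of its (restricted) root system. This group is irreducible. We denote its Coxeter number by $h$ and its exponents by $e_1,\dots,e_r$. Sums over $\alpha$ run over one root for each reflection in $W$.

We recall some standard facts [15]. Restriction identifies the $\mathfrak k$-invariant polynomials on $\mathfrak p$ with the $W$-invariant polynomials on $\mathfrak a$. The connected group of $\mathfrak k$ realises $W$, and the conjugates of $\mathfrak a$ under it are dense in $\mathfrak p$. There is a root decomposition $\mathfrak p=\mathfrak a\oplus\mathfrak a^\perp$ with $\mathfrak a^\perp=[\mathfrak k,\mathfrak a]=\bigoplus_\alpha\mathfrak p_\alpha$.

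Write $K'$ and $K''$ for the gradient and Hessian of an invariant polynomial $K$. Then $K'(\mathfrak a)\subset\mathfrak a$. For regular $u\in\mathfrak a$, the identity $K''(u)[z,u]=[z,K'(u)]$, $z\in\mathfrak k$, gives

$$
K''(u)\,v=\frac{\alpha(K'(u))}{\alpha(u)}\,v,\qquad v\in\mathfrak p_\alpha .\tag{2.11}
$$

We call $K_1$ and $K_2$ *compatible* if the one-form $(K_2',dK_1')$ on $\mathfrak p$ is closed, that is, if their Hessians commute. This is the involution condition of [1]. By (2.11) it is enough to check it on $\mathfrak a$, as observed in [3].

For regular $u\in\mathfrak a$, define a product on $\mathfrak a$ by

$$
\xi*\eta=\frac1h\sum_\alpha\frac{\alpha(\xi)\,\alpha(\eta)}{\alpha(u)}\,\alpha^\vee .\tag{2.12}
$$

It is commutative, and its multiplication operators are self-adjoint. Its unit is $u$, because $\sum_\alpha\alpha(\eta)\alpha^\vee=h\eta$. It is also associative [10], [11, §2]. As the forms $d\alpha/\alpha$ are closed, the linear system

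$$
\partial_\xi Y=\nu\;\xi*Y\qquad(\xi\in\mathfrak a)\tag{2.13}
$$

is therefore integrable for every $\nu\in\mathbb C$. It has a unique local solution with any prescribed value at a regular point.

For $j\ge1$, let $\mathcal K_j(\mathfrak p)$ be the space of homogeneous invariant polynomials $K$ of degree $j+1$ such that $Y=K'|_{\mathfrak a}$ solves (2.13) with $\nu=j$. We call $j$ the *spin*.

**Theorem 2.3** (Feigin and Silantyev [11, §4]). *The dimension of $\mathcal K_j(\mathfrak p)$ is the number of indices $i$ such that $j\equiv e_i \bmod h$.*

These polynomials are given explicitly in [11] in terms of Saito's flat coordinates. For $\mathfrak g$ classical, in its defining representation, the spaces $\mathcal K_j(\mathfrak g)$ are spanned by the polynomials of [1],

$$
\det(1-\mu X)^{j/h}\big|_{\mu^{j+1}},\tag{2.14}
$$

together with a Pfaffian series in type D [11, §5]. Here the bar extracts a Taylor coefficient.

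**Lemma 2.4.** *(i) Any two elements of $\bigoplus_j\mathcal K_j(\mathfrak p)$ are compatible.*

*(ii) Let $0\neq K\in\mathcal K_j(\mathfrak p)$ and $u\in\mathfrak a$. Then $K'(u)\neq0$ if $u$ is regular, and also if $u\ne0$ and $j$ is coprime to $h$.*

*Proof.* (i) On $\mathfrak a$, the Hessian of $K\in\mathcal K_j$ is multiplication by $jK'$ in a commutative associative algebra.

(ii) Suppose that $K'(u)=0$. Let $Y_n(y)$, of degree $n\geq1$, be the lowest non-zero Taylor term of $K'(u+y)$, $y\in\mathfrak a$. Taking $\xi=y$ in (2.13) gives

$$
nY_n=\frac jh\sum_{\alpha(u)=0}\alpha(Y_n)\,\alpha^\vee .
$$

This is impossible if $u$ is regular. Otherwise it gives $nh=jh'$, where $h'$ is the Coxeter number of an irreducible component of the stabiliser of $u$. For $u\neq0$ the stabiliser is a proper parabolic subgroup, so $h'<h$. Then $j$ cannot be coprime to $h$. ∎

## 3 Charges at non-cyclotomic zeros

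### 3.1 Poisson brackets of the charges

The computation in this subsection applies to all points of $Z$, cyclotomic or not. Let $K$ be a homogeneous invariant polynomial on $\mathfrak g$ of degree $j+1$, with $K\circ\sigma=\omega^\epsilon K$. Let $a$ be a family of scalar Laurent series at the points of $Z$, with $a(\omega\lambda)=\omega^{j-\epsilon}a(\lambda)$. Define

$$
Q(a,K)=\int dx\sum_{\zeta\in Z}\operatorname{res}_\zeta\,a\,K(\Gamma)\,d\lambda,\qquad \widehat X=a\,K'(\Gamma).\tag{3.1}
$$

By (2.3), $\widehat X$ lies in $\mathfrak G$. We call $(a,K)$ *admissible* if $\widehat X\in\mathfrak L$ for all $\mathcal L\in\mathfrak L$. This is automatic when $\varphi a$ is regular.

**Lemma 3.1.** *If $(a,K)$ is admissible, then $Q(a,K)$ is an invariant functional with gradient $\widehat X_-$. Two such functionals built from compatible polynomials are in involution.*

*Proof.* The density in (3.1) varies by $\langle\widehat X,\delta\mathcal L\rangle$. This vanishes for $\delta\mathcal L\in\mathfrak G_+$, so the density depends only on $\mathcal L_-$, and the gradient is $X=\widehat X_-$. Since $[\mathcal L,\widehat X]=0$ and $X-\widehat X\in\mathfrak G_+$, we have $[\mathcal L,X]\in\mathfrak L$.

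Take two such functionals $Q_1$ and $Q_2$. In $B(Q_2,Q_1)$ we may replace $X_2$ by $\widehat X_2$, because $\nabla_xX_1\in\mathfrak L$. After integrating by parts we may replace $X_1$ by $\widehat X_1$, because $\nabla_x\widehat X_2=\partial_x\widehat X_2\in\mathfrak L$. By compatibility, $(K_2',dK_1')=dS$ for a polynomial $S$. Hence

$$
B(Q_2,Q_1)=\int dx\,\langle\widehat X_2,\partial_x\widehat X_1\rangle=\int dx\;\partial_x\sum_{\zeta}\operatorname{res}_\zeta\,a_1a_2\,S(\Gamma)\,\varphi\,d\lambda=0 .
$$

∎

### 3.2 Zeros of arbitrary multiplicity

For a non-cyclotomic $\zeta\in Z$, set

$$
\mathcal Q^\zeta_{K,p}=\int dx\;K\big(\Gamma(\lambda,x)\big)\Big|_{(\lambda-\zeta)^p},\qquad K\in\mathcal K_j(\mathfrak g),\quad 0\le p<m_\zeta .\tag{3.2}
$$

Automorphisms of the root system preserve (2.12), so $\sigma$ preserves $\mathcal K_j(\mathfrak g)$. We fix a basis of eigenvectors. For $K$ in this basis, (3.2) equals $Q(a,K)$, where $a=T^{-1}(\lambda-\zeta)^{-p-1}$ at $\zeta$ is extended to the orbit of $\zeta$ by equivariance and elsewhere by zero. As $\varphi a$ is regular, Lemmas 2.4 and 3.1 show that these charges are in involution.

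They are also linearly independent. Different spins have different degrees, and different orbits involve different fields. It remains to consider a sum $\sum_p\mathcal Q^\zeta_{K_p,p}$ with all $K_p\in\mathcal K_j(\mathfrak g)$. Let $p$ be the largest index with $K_p\neq0$. The coefficient of $(\lambda-\zeta)^{-p-1}$ in the gradient is $T^{-1}K_p'(\Gamma(\zeta))$, which is not identically zero.

### 3.3 Summary

**Theorem 3.2.** *For every simple $\mathfrak g$ and every $\sigma$, the charges (3.2) are invariant and in involution. They are linearly independent when $K$ runs over a basis and $\zeta$ over representatives of the non-cyclotomic orbits. An orbit of zeros of multiplicity $m$ thus carries $m\dim\mathcal K_j(\mathfrak g)$ independent charges of spin $j$.*

The charges with $p=0$ are the kind considered in [4, 8].

## 4 Charges at cyclotomic zeros

Suppose that $T>1$ and $0\in Z$. By (2.3), we have $m_0\equiv-1\bmod T$ and $\Gamma=\sum_{k\geq0}\Gamma_k\lambda^k$ with $\Gamma_k\in\mathfrak g^{(k+1)}$.

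### 4.1 Equivariance and the allowed spins

Let $K\in\mathcal K_j(\mathfrak g)$ satisfy $K\circ\sigma=\omega^\epsilon K$. The series $a=\lambda^{-p-1}$ has the required equivariance when $p\equiv\epsilon-j-1\bmod T$. By Lemma 3.1, the charges

$$
\mathcal Q^0_{K,p}=\int dx\;K(\Gamma)\big|_{\lambda^p},\qquad 0\le p<m_0,\quad p\equiv\epsilon-j-1\bmod T,\tag{4.1}
$$

are in involution.

The independence argument of subsection 3.2 applies in spin $j$ provided that no non-zero $K\in\mathcal K_j(\mathfrak g)$ has a gradient vanishing on all of $\mathfrak g^{(1)}$. By Lemma 2.4, this holds for every $j$ if $\mathfrak g^{(1)}$ contains a regular semisimple element. It holds for $j$ coprime to $h$ if $\mathfrak g^{(1)}$ contains any non-zero semisimple element.

In the latter case the tower is infinite. To see this, take $j\equiv1\bmod hT$, so that $\mathcal K_j(\mathfrak g)$ is a line. We claim that $\epsilon=0$. This is clear if $\sigma$ is inner, and there are two other cases.

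- In types $A_n$, $D_{2n+1}$ and $E_6$, an outer $\sigma$ acts on invariants as $X\mapsto-X$. Here $T$ is even, so the degree $j+1$ is even.
- In type $D_{2n}$, the line is spanned by (2.14), which is invariant under the full orthogonal group. This also covers triality, since a character of $S_3$ which is trivial on a transposition is trivial.

Hence $p=T-2$ is allowed, and gives a non-zero charge for each such $j$.

### 4.2 Gradings without semisimple elements

Suppose that $\mathfrak g^{(1)}$ contains no non-zero semisimple element. By uniqueness of the Jordan decomposition, $\Gamma_0$ is then always nilpotent, so each basic invariant of $\Gamma$ vanishes at $\lambda=0$. The basic invariants have degree at most $h$. An invariant of degree $n$ therefore vanishes to order at least $n/h$, and its Taylor coefficients of order less than $m_0$ are zero for $n\geq hm_0$.

Thus only finitely many of the charges (4.1) are non-zero. The same argument applies to the cyclotomic charges of [4], for example when $\mathfrak g=\mathfrak{sl}_2$ and $T=3$.

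An infinite tower is recovered by allowing higher poles in $a$. We have

$$
(\Gamma,\Gamma)=\lambda^{T-2}\,\mathcal T+O(\lambda^{2T-2}),\qquad \mathcal T=\sum_{k=0}^{T-2}(\Gamma_k,\Gamma_{T-2-k}),
$$

and $\mathcal T\neq0$ because $\sigma\ne\mathrm{Id}$. Take $K=(X,X)^n$ and $a=\lambda^{-n(T-2)-1}$. Then $\widehat X=O(\lambda^{1-T})$, so the pair is admissible, and

$$
Q(a,K)=\int dx\,\mathcal T^n,\qquad n\ge1 .\tag{4.2}
$$

The Hessians of these polynomials are combinations of the identity and $X(X,\cdot)$, so they commute.

### 4.3 Automorphisms of order two

Let $T=2$ and $m_0=1$. We can then use invariants of $\mathfrak p=\mathfrak g^{(1)}$ directly, and set

$$
\mathcal Q^0_K=\int dx\,K(\Gamma_0),\qquad K\in\mathcal K_j(\mathfrak p).\tag{4.3}
$$

The gradient is $X=\lambda^{-1}K'(\Gamma_0)$. The elements $\Gamma_0$, $K_1'(\Gamma_0)$ and $K_2'(\Gamma_0)$ commute when $\Gamma_0\in\mathfrak a$, hence always by density. So $[\mathcal L,X]$ has no double pole at the origin, and $\mathcal Q_K^0$ is invariant. The term $\langle\mathcal L,[X_1,X_2]\rangle$ in (2.8) also vanishes. What remains is a multiple of $\int dx\,(K_2'(\Gamma_0),\partial_xK_1'(\Gamma_0))$, which is zero by Lemma 2.4.

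### 4.4 Summary

**Theorem 4.1.** *Let $\mathfrak g$ be simple and let the origin be a cyclotomic regular zero. Each of the families (4.1), (4.2) and, when defined, (4.3) consists of invariant charges in involution with one another and with the charges (3.2). Moreover:*

1. *The family (4.1) spans an infinite-dimensional space if and only if $\mathfrak g^{(1)}$ contains a non-zero semisimple element. If it contains a regular one, all members of the family are linearly independent as $K$ runs over an eigenbasis.*
2. *The family (4.2) always spans an infinite-dimensional space.*
3. *The spins in the family (4.3) are the exponents of the restricted Weyl group modulo its Coxeter number.*

The three families are alternative choices at the origin. By subsection 2.3, the same choices are available at infinity, and the resulting charges commute weakly with those at finite zeros.

## 5 Completeness of the local charges

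We consider two classes of models.

- **Class I.** No point of $Z$ is cyclotomic and $\mathcal L=\mathcal L_-$. The multiplicities are arbitrary. The hierarchy consists of the charges (3.2).
- **Class II.** $T=2$, the regular zeros are $0$ and $\infty$, both simple, and $\mathcal L\approx A+\lambda^{-1}J_-+\lambda J_+$ with $A\in\mathfrak g^{(0)}$ and $J_\pm\in\mathfrak g^{(1)}$. The hierarchy consists of the charges (4.3) at both zeros. We work weakly, with functionals of the independent fields $A,J_\pm$ that are invariant under the gauge transformations $\delta\mathcal L=\nabla_x\varepsilon$, $\varepsilon(x)\in\mathfrak g^{(0)}$.

**Theorem 5.1.** *In a model of class I or II, let $F$ be a local functional of the components of $\mathcal L$ without linear term. If $F$ Poisson commutes with the hierarchy, then $F$ is a linear combination of its charges.*

### 5.1 Reduction to a single zero

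Give weight $n+d$ to a monomial of degree $n$ in the fields with $d$ derivatives in total. By (2.7) and (2.10), a charge of spin $j$ generates the flow $\partial_\tau\mathcal L=\partial_xX+[\mathcal L,X]$, where $X$ has degree $j$. This flow raises the weight by $j$, so we may assume that $F$ has a fixed weight, at least 2.

The term $[\mathcal L,X]$ has higher degree in the fields than $\partial_xX$. The part $F^\flat$ of $F$ of lowest degree is therefore conserved by the reduced flows $\partial_\tau\mathcal L=\partial_xX$.

In class I, choose a point $\zeta$ in each orbit. Put $t=\lambda-\zeta$, $m=m_\zeta$ and $\mathbb A=\mathbb C[t]/(t^m)$, and let $J\in\mathfrak g\otimes\mathbb A$ be the class of $\Gamma$. The reduced flows at $\zeta$ fix the fields at the other orbits and act by

$$
\partial_\tau J=\partial_x\big(c\,K'(J)\big).\tag{5.1}
$$

Here $c=\varphi a$ runs over a basis of $\mathbb A$ as $p$ varies. In class II the same equation holds, up to constants, with $J=J_\pm$ and $\mathbb A=\mathbb C$.

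For spin one and $c=1$, the flow (5.1) translates $J$ and fixes all other fields. A functional of positive degree both in $J$ and in the other fields cannot be invariant under this flow unless it is zero. Indeed, we can take compactly supported fields and translate $J$ until the supports are disjoint.

So $F^\flat$ is a sum of functionals of the separate fields $J$, plus a functional of $A$ in class II. Gauge invariance at lowest degree makes the latter invariant under $\delta A=\partial_x\varepsilon$. Its variational derivative is then constant, so it vanishes in weight at least 2.

The next proposition now shows that $F^\flat$ is a combination of the charges. In particular it has no derivatives, so its degree is the largest possible in its weight, and $F=F^\flat$. This will prove Theorem 5.1.

**Proposition 5.2.** *Let $F$ be a local functional of $J\in\mathfrak p\otimes\mathbb A$, of degree $n$ with $d$ derivatives, where $n+d\ge2$. Suppose that for infinitely many $j$ there is a non-zero $K\in\mathcal K_j(\mathfrak p)$ such that $F$ is conserved by (5.1) for all $c\in\mathbb A$. Then $F$ is a linear combination of the coefficients in $t$ of $\int dx\,K(J)$, with $K\in\mathcal K_{n-1}(\mathfrak p)$.*

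### 5.2 Expansion around the Cartan subspace

Write $J=u+v$, with $u\in\mathfrak a\otimes\mathbb A$ and $v=\sum_\alpha v_\alpha\in\mathfrak a^\perp\otimes\mathbb A$. Let $F_k$ be the part of $F$ of degree $k$ in $v$. By (2.11), up to terms at least quadratic in $v$, the flow (5.1) is

$$
\partial_\tau u=\partial_x\big(c\,Y(u)\big),\qquad \partial_\tau v_\alpha=\partial_x\Big(c\,\frac{\alpha(Y(u))}{\alpha(u)}\,v_\alpha\Big),\tag{5.2}
$$

with $Y=K'|_{\mathfrak a}$. The omitted terms raise the degree in $v$, and they raise that of $F_0$ by at least two. Hence (5.2) conserves $F_0$, $F_1$ and the first non-zero $F_k$.

The flow (5.2) makes sense for any holomorphic $\mathfrak a$-valued function $Y$ on an open set of regular elements of $\mathfrak a$. We define $Y(u)$ by its finite Taylor expansion around $\bar u=u\bmod t$. Conservation then means that the $\tau$-derivative of the density has vanishing variational derivatives wherever it is defined. The following two lemmas are proved in appendices A and B.

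**Lemma 5.3.** *Fix $c$. Suppose that a local functional of $(u,v)$ is conserved by (5.2) with $Y=K'|_{\mathfrak a}$, for non-zero polynomials $K\in\mathcal K_j(\mathfrak p)$ of infinitely many spins. Then it is conserved by (5.2) for every local solution $Y$ of (2.13) and every $\nu\in\mathbb C$.*

**Lemma 5.4.** *Let $G$ be conserved by (5.2) with $c=1$, for all solutions of (2.13) and all $\nu$. Suppose that $G$ has total degree $n$, degree $k$ in $v$ and $d$ derivatives, with $n+d\geq2$. Then $G=0$ unless $k=d=0$.*

*Proof of Proposition 5.2.* The lemmas give $F_1=0$. They also show that a functional satisfying the hypotheses is zero as soon as its component $F_0$ is zero. This settles the case $d>0$, so assume that $d=0$.

An element $z\in\mathfrak k$ acts by $\delta J=[z,J]$ and commutes with the flows, so $zF$ also satisfies the hypotheses. Moreover $(zF)_0[u]=F_1[u,[z,u]]=0$. Hence $zF=0$. It follows that $F_0=\int dx\,f(u)$ for a $W$-invariant polynomial $f$ on $\mathfrak a\otimes\mathbb A$.

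Let $\ell:\mathbb A\to\mathbb C$ extract the coefficient of $t^{m-1}$, and take gradients with respect to the non-degenerate form $\ell\circ(\cdot,\cdot)$. Formula (2.12) defines an $\mathbb A$-bilinear product with unit $u$ whenever $\bar u$ is regular.

Conservation of $F_0$ says that the one-form $\ell(f',c\,dY)$ is closed. Equivalently, $f''(u)$ commutes with multiplication by $\nu cY(u)$. Take $\nu=1$ and solutions $Y$ whose values at $\bar u$ form a basis of $\mathfrak a$. The elements $cY(u)$ then span $\mathfrak a\otimes\mathbb A$, so $f''(u)$ commutes with every multiplication operator. By Euler's identity,

$$
f''(u)\,\xi=f''(u)(\xi*u)=\xi*\big(f''(u)\,u\big)=(n-1)\;\xi*f'(u).\tag{5.3}
$$

For $u\in\mathfrak a$, write $f'(u)=\sum_it^iY_i(u)$. Each $Y_i$ is a $W$-equivariant polynomial solution of (2.13) with $\nu=n-1$. Its Jacobian is symmetric, so $Y_i=K_i'$ for some $K_i\in\mathcal K_{n-1}(\mathfrak p)$.

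The maps $f'$ and $\sum_it^iK_i'$ both solve the first-order system (5.3) on $\mathfrak a\otimes\mathbb A$. They agree on $\mathfrak a$, so they are equal. Thus $F-\int dx\,\ell\big(\sum_it^iK_i(J)\big)$ vanishes at $v=0$. It is conserved by Lemma 2.4(i), and is therefore zero. ∎

## 6 Integrable hierarchies and zero curvature equations

We return to a general model. For an invariant functional $F$, put $\mathcal M_F=-X_F$. Equation (2.7) becomes

$$
\{F,\mathcal L\}-\partial_x\mathcal M_F+[\mathcal M_F,\mathcal L]=0 .\tag{6.1}
$$

As in [4, §6.2], it follows that $F$ commutes with the central functions of the monodromy. We now study the curvature

$$
\mathcal F_{FG}=\{F,\mathcal M_G\}-\{G,\mathcal M_F\}+[\mathcal M_F,\mathcal M_G]=D_FX_G-D_GX_F+[X_F,X_G].
$$

### 6.1 Zero curvature equations at finite zeros

**Theorem 6.1.** *Let $F$ and $G$ be invariant functionals. For every $\mathfrak L$-valued variation $\delta\mathcal L$,*

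$$
\delta B(G,F)=\int dx\,\langle\mathcal F_{FG},\delta\mathcal L\rangle .\tag{6.2}
$$

*Consequently $\mathcal F_{FG}$ vanishes identically if and only if $F$ and $G$ are in involution.*

*Proof.* Varying (2.8) and integrating by parts gives

$$
\delta B=\int dx\,\Big(\langle\delta X_G,\nabla_xX_F\rangle-\langle\delta X_F,\nabla_xX_G\rangle+\langle\delta\mathcal L,[X_F,X_G]\rangle\Big).
$$

By invariance, $\nabla_xX_F=D_F\mathcal L$ lies in $\mathfrak L$. The first term is therefore the second variation of $G$ in the directions $\delta\mathcal L$ and $D_F\mathcal L$. Since second variations are symmetric, it equals $\int dx\,\langle D_FX_G,\delta\mathcal L\rangle$. The second term is treated in the same way, and (6.2) follows.

If $B$ vanishes identically, then $\mathcal F_{FG}\in\mathfrak L^\perp=\mathfrak G_+$. But $\mathcal F_{FG}$ is a rational function with no poles outside $Z$, and it vanishes at infinity. Hence it is zero. Conversely, if $\mathcal F_{FG}=0$, then $B$ is constant, and it vanishes at $\mathcal L=0$. ∎

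**Corollary 6.2.** *The zero curvature equations $\mathcal F_{FG}=0$ hold throughout each hierarchy of Theorems 3.2 and 4.1. In particular, the equations conjectured in type A in [4, §6.3] hold in all degrees.*

*Proof.* Only the comparison with [4] remains. The charges in that conjecture are built from the polynomials (2.14). They are (3.2) with $p=0$ and, for outer $\sigma$, (4.1) with $p\leq T-2$.

The matrices $\mathcal M$ of [4] are defined by applying the chain rule to $K$ as a polynomial in traces. They are thus the contraction of $\mathcal R^0_{12}(\lambda,\mu)$ with $K'(\Gamma(\mu))_2$, evaluated at $\mu=\zeta$ or projected on $\mu^p$. By (2.9), this is $-\widehat X_-$, which is our $\mathcal M_F$. ∎

Lemma 3.1 and Theorem 6.1 apply to any compatible family. In types B, C and D we may take $\det(1-\mu X)^{\xi j}|_{\mu^{j+1}}$, with $j$ odd and $\xi$ a fixed parameter; these are compatible by [1] and [4, §3.4]. They therefore generate hierarchies for every $\xi$. They also exist at cyclotomic zeros, for the automorphisms considered in [4], which answers the question raised in [4, §4.7] for these types.

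### 6.2 A finite zero and infinity

**Theorem 6.3.** *For $F$, $G$ and $\Theta$ as in Lemma 2.2, one has $\mathcal F_{FG}\approx\Theta$.*

*Proof.* Let $\varepsilon$ be a $\mathfrak G_+$-valued field. Varying the identity $\int dx\,\langle X_F,[\mathcal L,\varepsilon]\rangle=0$ and using the symmetry of second variations, we find that $\delta\mathcal L=\nabla_x\varepsilon$ induces $\delta X_F=[X_F,\varepsilon]_-$.

Since $X_G$ is regular on $Z$, (2.10) gives $D_GX_F\approx[X_F,X_G]_-$. The same argument at infinity shows that $-D_FX_G$ is weakly equal to the sum of the positive powers of $\lambda$ in the expansion of $[X_F,X_G]$ there. Removing both parts from the rational function $[X_F,X_G]$ leaves $\Theta$. ∎

The field $\Theta$ is independent of $\lambda$ and takes values in $\mathfrak g^{(0)}$. The two flows thus commute up to the gauge transformation with parameter $\Theta$, in agreement with (2.10).

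## 7 Applications

A charge of the hierarchy is conserved whenever the Hamiltonian is a combination of the momentum and the charges of spin one. This is the case in the $\sigma$-models below [4, §7].

### 7.1 Principal chiral model and its deformations

The principal chiral model and its Yang–Baxter and Wess–Zumino deformations have $\mathcal L=(j_1+\lambda j_0)/(1-\lambda^2)$, with simple zeros of $\varphi$ at $\pm1$. They belong to class I. Theorem 5.1 shows in particular that the charges (2.14) of [1], with the Pfaffian series in type D, cannot be extended by any polynomial density in the currents and their derivatives, apart from linear ones.

The same holds for our charges on exceptional groups. For $E_8$, say, the commutant in weight $j+1\geq 2$ has dimension two if $j$ is coprime to 30, and is zero otherwise.

### 7.2 $\mathbb Z_T$-coset models

Here $\varphi=T\lambda^{T-1}/(1-\lambda^T)^2$, so that $m_0=T-1$. The models with $T=2$ and their $\eta$-deformations belong to class II. Their spins repeat modulo the Coxeter number of the restricted Weyl group. This is the integer found in [2, 3], which was left uninterpreted in [4]; it enters the present formalism through (2.12).

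The use of $\mathcal K_j(\mathfrak p)$ is needed for completeness. For $\mathbb{CP}^2$ there is a charge (4.3) of spin 3, although $\mathcal K_3(\mathfrak{sl}_3)=0$.

For $T=3$, both alternatives of Theorem 4.1 occur. For the triality coset $\mathrm{Spin}(8)/G_2$, the diagram automorphism has an $\omega$-eigenvector in the Cartan subalgebra, so the tower (4.1) is infinite. For $G_2/SU(3)$, the space $\mathfrak g^{(1)}$ is a three-dimensional irreducible representation of $\mathfrak{sl}_3$. It has no non-constant invariants, so all its elements are nilpotent. The tower (4.1) is then finite, and (4.2) provides an infinite one.

### 7.3 Affine Gaudin models

Take $N$ Kac–Moody currents $\mathcal J_i$ at distinct points $z_i$, with non-zero levels $\ell_i$ and $\ell_\infty\neq0$ [7, 8]:

$$
\Gamma=\sum_{i=1}^N\frac{\mathcal J_i}{\lambda-z_i},\qquad\varphi=\sum_{i=1}^N\frac{\ell_i}{\lambda-z_i}-\ell_\infty .
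$$

This model belongs to class I, and $\sum_\zeta m_\zeta=N$. The complete hierarchy therefore has exactly $N\dim\mathcal K_j(\mathfrak g)$ charges of spin $j$ for all such parameters, including those at which zeros collide. At a double zero $\zeta$, the additional densities are $\big(K'(\Gamma(\zeta)),\partial_\lambda\Gamma(\zeta)\big)$.

## 8 Outlook

Involution and the zero curvature equations have been established for every simple Lie algebra, automorphism and multiplicity. Completeness has been proved only in classes I and II. It remains open at cyclotomic zeros with $T>2$ or $m_0>1$, where one should probably use all invariants of $V$, and not only those coming from $\mathfrak g$.

Theorem 5.1 shows that the derivative charges envisaged in [4] cannot be added to these hierarchies. It does not exclude different commutative families, or charges with non-polynomial densities. Finally, our results are classical, and do not address the existence of the quantum Hamiltonians conjectured in [16].

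## A Continuation in the spin

We prove Lemma 5.3. Conservation under (5.2) is a finite set of linear differential equations on $Y$, with coefficients rational in $\bar u$. They are obtained by expanding the variational derivatives in all the remaining variables. Using (2.13) to eliminate the derivatives of $Y$, each equation takes the form

$$
\big(q(\nu,\bar u),Y(\bar u)\big)=0,
$$

where $q$ is $\mathfrak a$-valued, polynomial in $\nu$ and rational in $\bar u$. We must show that $q=0$.

Let $E$ be the given infinite set of spins, with polynomials $K_j$, and let $\mathbb F$ be the field of rational functions on $\mathfrak a$. Define

$$
N=\big\{q\in\mathfrak a\otimes\mathbb F(\nu)\;:\;(q|_{\nu=j},K_j')=0\text{ for all but finitely many }j\in E\big\}.
$$

This $\mathbb F(\nu)$-subspace contains the vectors $q$ above. It is proper, since $K_j'\neq0$. Differentiating its defining relation shows that it is stable under $q\mapsto\partial_\xi q+\nu\,\xi*q$.

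Suppose that $N\neq0$. The values at $\nu=0$ of those elements of $N$ which are regular there form an $\mathbb F$-subspace of the same dimension, stable under every $\partial_\xi$. The reduced echelon basis of such a subspace is constant. It is therefore $N_0\otimes\mathbb F$ for a non-zero proper subspace $N_0\subset\mathfrak a$.

Let $\pi$ be the projection along $N_0$ onto a complement. Then $N$ is the graph of a linear map $\phi=\nu\phi_1+O(\nu^2)$ from $N_0$ to this complement, with $\phi_1$ rational on $\mathfrak a$. Apply the stability condition to $q=e+\phi(e)$, with $e\in N_0$. At first order in $\nu$ it gives $\partial_\xi\phi_1(e)=-\pi(\xi*e)$, that is,

$$
d\phi_1(e)=-\frac1h\sum_\alpha\alpha(e)\,\pi(\alpha^\vee)\,\frac{d\alpha}{\alpha}.
$$

The differential of a rational function has no residues. Hence $\alpha(e)\alpha^\vee\in N_0$ for all $\alpha$ and all $e\in N_0$. So $N_0$ is stable under every reflection, contradicting the irreducibility of $W$. Thus $N=0$. ∎

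## B Two dilation arguments

We prove Lemma 5.4. Fix a regular element $u_0\in\mathfrak a$.

### B.1 The case $k\geq1$

Take $\nu=0$ and the constant solution $Y=u_0$. The flow (5.2) fixes $u$ and acts by

$$
\partial_\tau v_\alpha=\partial_x\Big(\frac{\alpha(u_0)}{\alpha(u)}\,v_\alpha\Big).\tag{B.1}
$$

Since $k\geq1$, the integral $G[u,v]$ is defined and conserved whenever $v$ has compact support and $\bar u$ is regular near that support.

Let $R>0$, put $u=Ru_0/x$, and take $v$ supported in $x>0$. Then (B.1) generates the dilations $v(x)\mapsto\theta v(\theta x)$. We also have $u(x)=\theta u(\theta x)$, so a dilation multiplies $G[u,v]$ by $\theta^{n+d-1}$. As $n+d\geq2$, conservation forces $G[Ru_0/x,v]=0$. Translating by $R$ and letting $R\to\infty$, we obtain $G[u_0,v]=0$ for every compactly supported $v$.

Suppose that $G\neq0$, and consider the lowest non-zero term in the expansion of $G[u_0+w,v]$ in powers of $w$. By the above it has positive degree in $w$, as well as in $v$. It is conserved by the lowest-order part of (B.1), which translates $v$ and fixes $w$. Separating the supports shows that it vanishes, a contradiction.

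### B.2 The case $k=0$ and $d\geq1$

Let $Y=u_0+\nu Y^{(1)}+\nu^2Y^{(2)}+\cdots$ be the solution of (2.13) with $Y(u_0)=u_0$. Writing $*$ for the product at $u_0$, we find

$$
Y^{(1)}(u_0+w)=w+O(w^2),\qquad Y^{(2)}(u_0+w)=\tfrac12\,w*w+O(w^3).
$$

Conservation is linear in $Y$, so $G$ is conserved by the flow of $Y^{(2)}$. Suppose that $G\neq0$. The lowest non-zero term $\int dx\,g[w]$ of $G[u_0+w]$ is then conserved by $\partial_\tau w=w*\partial_xw$.

Let $y$ be a compactly supported field in $\mathfrak a\otimes\mathbb A$, and set

$$
\Phi(s,y)=\int dx\,\big(g[sxu_0+y]-g[sxu_0]\big).
$$

Since $u_0$ is the unit, the field $w=sxu_0+y$ satisfies

$$
w*\partial_xw=s^2xu_0+s\,\partial_x(xy)+y*\partial_xy .
$$

The $\tau$-derivative of $g$ is a total derivative, and $y$ has compact support. Writing $\delta_\eta$ for the variation of $y$ in the direction $\eta$, we get

$$
s^2\partial_s\Phi+s\,\delta_{\partial_x(xy)}\Phi+\delta_{y*\partial_xy}\Phi=0 .
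$$

Now $\Phi\neq0$, because $\Phi(0,y)=\int dx\,g[y]$. Let $\Phi_l$ be its lowest non-zero homogeneous part in $y$, of degree $l\geq1$. The last term above raises this degree, so

$$
s\,\partial_s\Phi_l+\delta_{x\partial_xy}\Phi_l=-l\,\Phi_l .
$$

On the other hand, $g$ has $d$ derivatives, so $\Phi(\theta s,y(\theta\,\cdot))=\theta^{d-1}\Phi(s,y)$. Differentiating at $\theta=1$ gives

$$
s\,\partial_s\Phi_l+\delta_{x\partial_xy}\Phi_l=(d-1)\,\Phi_l .
$$

Hence $l+d=1$, which is impossible. ∎
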